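\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cK}{\mathcal K}
\newcommand{\VN}{\mathbb V_N}
\newcommand{\Hper}{H^1_\#(\Omega)}
\newcommand{\jmp}[1]{[\![#1]\!]}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ta}{{\tt a}}
\newcommand{\tb}{{\tt b}}
\newcommand{\td}{{\tt d}}
\newcommand{\tg}{{\tt g}}
\newcommand{\tm}{{\tt t}}
\newcommand{\hot}{{\tt hot}}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\be}{\bm e}
\newcommand{\by}{\bm y}
\newcommand{\bff}{\bm f}
\newcommand{\br}{\bm\rho}
\newcommand{\wt}{\widetilde}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A posteriori estimates for arbitrary DG bases]{Guaranteed and asymptotically exact a posteriori error estimates for discontinuous Galerkin eigenvalue approximations with arbitrary basis functions}
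\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Stamm estimated the error of discontinuous Galerkin (DG) approximations of the eigenpairs of $-\Delta+V$ with non-polynomial bases. Their bounds contain a constant and remainder terms that depend on the unknown solution. We prove two-sided bounds that contain neither, for every isolated eigenvalue cluster and every bounded periodic potential. A first estimator convolves the residual with an explicit kernel of radius $r$. It is equivalent to the energy error with constants that do not depend on the basis and whose ratio is $O(1/r)$. We show that this order is optimal among all estimators of range $r$. In particular, no nearest-neighbour estimator is robust with respect to both the mesh size and the basis. A second estimator uses one more eigenvalue problem, of essentially the same dimension as the DG problem. Its effectivity index lies in $[1-q,1+q]$, where $q$ is computable and tends to zero as the basis is enriched. It needs neither a priori spectral information nor a saturation assumption, and it encloses the eigenvalues in intervals whose length is about $q^2$ times the squared energy error.
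\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=(0,1)^d$, $d=1,2,3$, with periodic boundary conditions, and let $V$ be a bounded potential. We study approximations of the problem
\begin{equation}\label{eq:problem}
 Au:=-\Delta u+Vu=\lambda u\quad\text{in }\Omega,\qquad \|u\|_{L^2(\Omega)}=1 .
\end{equation}
In electronic structure calculations, \eqref{eq:problem} is often discretized with a few problem-adapted functions on each element of a mesh, coupled by a discontinuous Galerkin (DG) method. Such functions are typically produced numerically. They obey no known inverse inequality, and their span need not contain any non-constant continuous function. The usual tools of a posteriori analysis are then unavailable.

\subsection{Previous work on a posteriori estimates}

The starting point of this paper is the work of Lin and Stamm \cite{LS1,LS2}, which follows that of Giani and Hall \cite{GH} for polynomials and of Kaye, Lin and Yang \cite{KLY} for adaptive local bases. For smooth $V$, a simple lowest eigenvalue and an interior penalty approximation $(\lambda_N,u_N)$, Theorem 3.3 of \cite{LS2} states that the error $e=u-u_N$ satisfies
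\begin{equation}\label{eq:LS}
 \tnorm{e}\le\Big(\sum_{\kappa}\big[\eta_{{\tt R},\kappa}+\eta_{{\tt F},\kappa}+\eta_{{\tt J},\kappa}\big]^2\Big)^{1/2}+\hot,
 \qquad \hot=\frac{\lambda+\lambda_N}{2}\,\frac{\|e\|_{L^2(\Omega)}^2}{\tnorm e}.
\end{equation}
Here $\tnorm\cdot$ is the broken energy norm, and the indicators are weighted $L^2$ norms of the element residual, of the flux jump and of the jump. The weight of the last one contains the unknown ratio $\td_\kappa^u=\|\nabla e\cdot n_\kappa\|_{\partial\kappa}/\|\nabla e\|_\kappa$. In computations this ratio is replaced by a constant $\td_\kappa$ of the basis and $\hot$ is dropped; both steps rest on numerical evidence. The lower bounds and eigenvalue bounds of \cite{LS2} contain unknown quantities of the same kind.

Guaranteed bounds have since been obtained in other settings. Canc\`es, Dusson, Maday, Stamm and Vohral\'ik treat simple Laplace eigenvalues for the standard conforming and nonconforming methods \cite{C18}, and clusters for conforming methods, including planewaves \cite{C20}. They use separate bounds on the neighbouring eigenvalues. For finite elements they rely on equilibrated polynomial reconstructions \cite{EV}, which are efficient up to a generic constant. Liu and Vejchodsk\'y \cite{LV} bound eigenspace errors from eigenvalue enclosures, and Dupuy, Dusson and Lygatsika \cite{DDL} treat conforming atomic orbitals. Gopalakrishnan and Pinochet-Soto \cite{GP} derive eigenspace estimators from reliable source estimators when the discrete resolvents converge. Lower eigenvalue bounds without spectral information go back to \cite{LO,Liu15}, among others; recent versions for Schr\"odinger operators concern Crouzeix--Raviart type elements \cite{CS} and spectral bases \cite{Liu26}. For source problems and polynomial spaces, local estimators can be equivalent to the error with no oscillation term \cite{KV,KRVZ}. None of these works gives a computable two-sided bound for a general discontinuous basis.

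\subsection{Contribution}

We keep the discretization and the error norm of \cite{LS2}. The potential need only be bounded, and $\be$ now denotes the error for any isolated cluster of eigenvalues, in which multiplicities are allowed. A radius $r$ is chosen by the user, independently of the mesh.

\begin{enumerate}
\item \emph{A local estimator} (Theorems \ref{thm:upper} and \ref{thm:lower}). We construct indicators $\eta_\kappa$ from the residual within distance $r$ of each element $\kappa$, such that
\[
 C_{\rm eff}^{-1}\,\eta\le\tnorm{\be}\le C_{\rm rel}\,\eta,\qquad C_{\rm rel}=O(1/r),\quad C_{\rm eff}=O(1).
\]
The constants are explicit and independent of the basis. If $\hot$ is indeed of higher order, as assumed in \cite{LS2}, then $\eta/\tnorm\be\to1$.

\item \emph{An asymptotically exact estimator} (Theorems \ref{thm:exact} and \ref{thm:eig}). After one more Ritz problem we obtain
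\[
 (1-q)\tnorm\be\le\wt\eta\le(1+q)\tnorm\be,\qquad q=O(\ta/r),
\]
where $\ta$ is the local approximation constant already computed in \cite{LS2}. The number $q$ is computable, the same Ritz problem certifies the spectral gap, and no term is assumed to be of higher order. The eigenvalues are enclosed in intervals of length $q^2\wt\eta^2/(1-q)^2$.

\item \emph{Optimality} (Theorem \ref{thm:barrier}). One would most like an estimator that is local, as in (1), and exact without further hypotheses, as in (2). For small $r$ there is none. For every estimator of range $r$, the ratio of the two equivalence constants is at least $c/r$, and for $d\ge2$ this occurs with arbitrarily rich planewave bases. Thus the order in (1) is sharp, and a nonlocal step in (2) is necessary.
\end{enumerate}
We also show by examples that neither of the two simplifications of \eqref{eq:LS} is valid for general bases.

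Several ingredients are classical. Improving an eigenfunction by an integral operator is the idea of \cite{Kalos,Sloan}, and it is used with discontinuous bases in \cite{Harrison}. For post-processing by convolution see \cite{BS,DGPR}. Applying an inverse elliptic operator to a space with $L^2$ approximation properties is a device of Berlyand and Owhadi \cite{BO}. Comparison with a better solution underlies hierarchical estimators \cite{Bank}, where saturation is assumed; here it is proved with an explicit constant. We also use, with proofs, the residual argument of Davis and Kahan \cite{DK}, the eigenvalue bound of \cite{LO,Liu15}, an identity from \cite{SF} and a perturbation bound for polar factors of the type given in \cite{Li}.

\subsection{Outline}

Section \ref{sec:prelim} fixes the notation and introduces the kernel. Section \ref{sec:eig} contains the estimates for eigenfunctions and eigenvalues. Section \ref{sec:examples} gives the examples and the optimality theorem, and Section \ref{sec:concl} concludes.

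\section{Preliminary results}\label{sec:prelim}

\subsection{Mesh, broken spaces and energy norm}

We regard $\Omega$ as a torus and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$. A subscript indicates another domain of integration. Let $\cK$ be a regular partition into convex polytopes $\kappa$, with largest diameter $h$, inradii $\underline h_\kappa$ and outer normals $n_\kappa$. The periodic Sobolev spaces are $H^s_\#(\Omega)$ and the broken ones are $H^s(\cK)$. On a face shared by $\kappa$ and $\kappa'$ we set $\jmp v=v|_\kappa n_\kappa+v|_{\kappa'}n_{\kappa'}$ and $\jmp{\nabla v}=\nabla v|_\kappa\cdot n_\kappa+\nabla v|_{\kappa'}\cdot n_{\kappa'}$.

After adding a constant to $V\in L^\infty(\Omega)$, we assume $V\ge1$. Given penalty parameters $\gamma_\kappa>0$, put
\[
 \tnorm v_\kappa^2=\|\nabla v\|_\kappa^2+\|V^{1/2}v\|_\kappa^2+\tfrac{\gamma_\kappa}{2}\|\jmp v\|_{\partial\kappa}^2,
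 \qquad \tnorm v^2=\sum_{\kappa}\tnorm v_\kappa^2 ,
\]
and $(v,w)_A=\sum_\kappa(\nabla v,\nabla w)_\kappa+(Vv,w)$. Thus $\|v\|\le\tnorm v$, and $\tnorm v^2=(v,v)_A$ for $v\in\Hper$. The operator $A$ is self-adjoint on $H^2_\#(\Omega)$, with eigenvalues $1\le\lambda_1\le\lambda_2\le\cdots$.

\subsection{Projections and local scaling constants}

Let $\VN=\bigoplus_\kappa\VN(\kappa)$, where each $\VN(\kappa)\subset H^1(\kappa)$ has finite dimension and contains the constants. Let $\mathbb W_\kappa$ consist of the functions $w\in H^1(\kappa)$ of mean zero with $(\nabla w,\nabla v)_\kappa=0$ for all $v\in\VN(\kappa)$. The constants of \cite{LS1} are
\[
 \ta_\kappa=\sup_{w\in\mathbb W_\kappa}\frac{\|w\|_\kappa}{\|\nabla w\|_\kappa},\qquad
 \tb_\kappa=\sup_{w\in\mathbb W_\kappa}\frac{\|w\|_{\partial\kappa}}{\|\nabla w\|_\kappa},\qquad
 \td_\kappa=\sup_{v\in\VN(\kappa)}\frac{\|\nabla v\cdot n_\kappa\|_{\partial\kappa}}{\|\nabla v\|_\kappa},
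\]
with $0/0=0$. Whenever $\td_\kappa$ or the DG form appears, the normal derivatives of the basis functions are assumed to have traces in $L^2(\partial\kappa)$.

Our estimates use only a number $\ta\ge\max_\kappa\ta_\kappa$. Let $Q$ be the $L^2$ projection onto $\VN$. Splitting $v|_\kappa$ according to $H^1(\kappa)=\VN(\kappa)\oplus\mathbb W_\kappa$ gives
\begin{equation}\label{eq:Q}
 \|v-Qv\|\le\ta\|\nabla v\|\qquad\forall v\in\Hper .
\end{equation}
By the Poincar\'e inequality on convex sets, $\ta_\kappa\le h/\pi$. By compactness, $\ta_\kappa\to0$ along any increasing sequence of spaces whose union is dense in $H^1(\kappa)$.

We call a quantity \emph{computable} if it is obtained from $\ta$, $\|V\|_\infty$, the mesh, finitely many integrals of known functions and finite-dimensional problems.

\subsection{A truncated fundamental solution}

Fix $r>0$ such that
\[
 \nu:=12/r^2\ge\|V\|_\infty .
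\]
On $\mathbb R^3$ define two functions that vanish for $|x|\ge r$ by
\[
 k(x)=\frac{(1-|x|/r)^2}{4\pi|x|},\qquad \phi(x)=\frac1{2\pi r^2|x|}\qquad(|x|<r).
\]
For $d<3$, integrate out the last $3-d$ variables. Let $K$ and $\Phi$ be the convolutions on $\Omega$ with the periodized kernels. The values of $Kv$ and $\Phi v$ at a point involve $v$ only within distance $r$ of that point.

\begin{lem}\label{lem:kernel}
The operator $K$ maps $L^2(\Omega)$ bijectively onto $H^2_\#(\Omega)$, and
\[
 -\Delta K=1-\Phi,\qquad K^{-1}=-\Delta+B,\qquad \Phi=KB,
\]
where $K,\Phi,B$ are Fourier multipliers with $0<K\le\nu^{-1}$, $0\le\Phi\le1$ and $0\le B\le\nu$. With $|v|_r^2:=\nu((1-\Phi)v,v)$, every $v\in L^2(\Omega)$ satisfies
\begin{gather}
 \|\nabla Kv\|^2\le(Kv,v),\qquad \tnorm{Kv}^2\le2(Kv,v)\le2\nu^{-1}\|v\|^2,\label{eq:K}\\
 \|\nabla\Phi v\|^2+\nu\|(1-\Phi)v\|^2\le|v|_r^2\le\nu\|v\|^2.\label{eq:Phi}
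\end{gather}
\end{lem}

\begin{proof}
Let $\xi\in2\pi\mathbb Z^d$ and $t=r|\xi|/2$. Radial integration gives
\[
 \hat\phi=\frac2{r^2|\xi|}\int_0^r\sin(|\xi|s)\,ds=\frac{\sin^2t}{t^2},\qquad
 \hat k=\frac1{|\xi|}\int_0^r\Big(1-\frac sr\Big)^2\sin(|\xi|s)\,ds=\frac{1-\hat\phi}{|\xi|^2},
\]
with $\hat\phi(0)=1$ and $\hat k(0)=\nu^{-1}$. We have $1-t^2/3\le\hat\phi\le(1+t^2/3)^{-1}$. The first inequality follows from $\cos x\le1-x^2/2+x^4/24$. The second is clear for $t\ge\pi$. For $t<\pi$ it holds because the Laurent series $\sin^{-2}t=t^{-2}+\frac13+\cdots$ has positive coefficients. Since $t^2/3=|\xi|^2/\nu$, it follows that
\[
 (|\xi|^2+\nu)^{-1}\le\hat k\le\min\{\nu^{-1},|\xi|^{-2}\},\qquad |\xi|^2\hat\phi\le\nu(1-\hat\phi).
\]
Let $B$ have the symbol $1/\hat k-|\xi|^2$. All assertions now follow from Parseval's identity and $V\le\nu$.
\end{proof}

The mesh and the penalty enter our constants only through the number $\tm\ge1$ given by
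\[
 \tm^2=1+\frac{d+2h\sqrt\nu}{2\min_\kappa\gamma_\kappa\underline h_\kappa}.
\]
If $h\le r$ and $\gamma_\kappa\underline h_\kappa\ge1$, then $\tm^2\le6$. For a fixed mesh and radius, $\tm$ is bounded as long as the penalty stays away from zero. We regard $\tm$ as bounded when we speak of orders of magnitude.

\begin{lem}\label{lem:broken}
Every $v\in H^1(\cK)$ satisfies $|v|_r\le\tm\,\tnorm v$.
\end{lem}

\begin{proof}
Let $\psi=\nabla Kv$ and $\mu^2=((1-\Phi)v,v)$. The bounds on $\hat k$ give $\|\psi\|\le\nu^{-1/2}\mu$ and $\|\nabla\psi\|\le\mu$. Let $x_\kappa$ be the centre of a largest ball in $\kappa$. The divergence theorem for $|\psi|^2(x-x_\kappa)$ yields
$\underline h_\kappa\|\psi\|_{\partial\kappa}^2\le d\|\psi\|_\kappa^2+2h\|\psi\|_\kappa\|\nabla\psi\|_\kappa$.
Hence $\sum_\kappa(2\gamma_\kappa)^{-1}\|\psi\|^2_{\partial\kappa}\le(\tm^2-1)\mu^2/\nu$. Integration by parts and the Cauchy--Schwarz inequality give
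\[
 \mu^2=-(\operatorname{div}\psi,v)=\sum_\kappa\Big[(\psi,\nabla v)_\kappa-\tfrac12(\psi,\jmp v)_{\partial\kappa}\Big]\le\tm\,\nu^{-1/2}\mu\,\tnorm v .\qedhere
\]
\end{proof}

\section{Eigenvalue problem}\label{sec:eig}

For $\theta\in\mathbb R$, the method of \cite{LS2} seeks $(\lambda_N,u_N)$ with $\|u_N\|=1$ and $a(u_N,v)=\lambda_N(u_N,v)$ for all $v\in\VN$, where
\[
 a(w,v)=(w,v)_A+\tfrac12\sum_\kappa\Big[-(\nabla w,\jmp v)_{\partial\kappa}-\theta(\jmp w,\nabla v)_{\partial\kappa}+\gamma_\kappa(\jmp w,\jmp v)_{\partial\kappa}\Big].
\]
Fix indices $J=\{m,\dots,M\}$ and let $n=M-m+1$. Let $\bu_N=(u_{m,N},\dots,u_{M,N})$ be an $L^2$-orthonormal row of functions in $\VN$, for instance the computed eigenfunctions with these indices. The discrete equations are not used in this section. Its results therefore hold for every $\theta$ and include the errors of an inexact eigensolver.

Operators act on rows componentwise, and squared norms are summed over the components. We write $\bv^T\bw$ for the matrix with entries $(v_i,w_j)$, and $|T|$ for the Frobenius norm of a matrix. An orthonormal basis $\bv$ of an $n$-dimensional space is \emph{aligned} if $\bu_N^T\bv$ is symmetric and positive semidefinite. Such a basis exists by the polar decomposition.

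Let $E$ be the span of the exact eigenfunctions with indices in $J$, let $P$ be the $L^2$ projection onto $E$, and let $P^\perp=1-P$. Take an aligned basis $\bu$ of $E$ and put
\[
 \be=\bu-\bu_N,\qquad S=\bu_N^T\bu,\qquad A\bu=\bu\Lambda .
\]
The symmetric matrix $\Lambda$ has the eigenvalues $\lambda_j$, $j\in J$. For $n=1$, alignment is a choice of sign and $\be$ is the error in \eqref{eq:LS}.

We need numbers $0\le\alpha\le\beta$ and $\tg>0$ such that
\begin{equation}\label{eq:gap}
 \lambda_j\in[\alpha,\beta]\quad(j\in J),\qquad \operatorname{dist}(\lambda_i,[\alpha,\beta])\ge\tg\quad(i\notin J).
\end{equation}
They are computed in \eqref{eq:cert} below. We set $W=\max\{\beta,\|V\|_\infty\}$, and note that
\begin{equation}\label{eq:ratio}
 \frac{x}{(x-y)^2}\le\frac{\beta+\tg}{\tg^2}\qquad\text{if } y\in[\alpha,\beta],\ x\ge0,\ \operatorname{dist}(x,[\alpha,\beta])\ge\tg .
\end{equation}

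\subsection{A posteriori estimates of eigenfunctions}

\subsubsection{Error representation}

Let $\mathcal L$ be the compact convex set of symmetric $n\times n$ matrices with spectrum in $[\alpha,\beta]$. It contains $\Lambda$, and
\begin{equation}\label{eq:W}
 \|\bv L-V\bv\|\le W\|\bv\|\qquad\forall L\in\mathcal L,\ \bv\in L^2(\Omega)^n .
\end{equation}
For $L\in\mathcal L$ define
\[
 \br(L)=K(\bu_NL-V\bu_N)-(1-\Phi)\bu_N .
\]
This is $K$ applied to the distribution $\bu_NL-A\bu_N$. For $n=1$ and $u_N\in H^2(\cK)$, it combines the three residuals in \eqref{eq:LS} before any norm is taken:
\begin{align*}
 \rho(L)(x)={}&\sum_\kappa\int_\kappa k(x-y)\,(Lu_N+\Delta u_N-Vu_N)\,dy\\
 &-\sum_{\text{faces }F}\int_F\big(k(x-y)\jmp{\nabla u_N}+\nabla k(x-y)\cdot\jmp{u_N}\big)\,ds_y .
\end{align*}
From now on $L$ is the minimizer of $\|\br(L)\|$ over $\mathcal L$. For $n=1$ this is a scalar least squares fit, which takes the place of $\lambda_N$. Put
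\[
 \br=\br(L),\qquad \bw=\bu_N+\br,\qquad \bff=\bw L-A\bw .
\]

\begin{lem}\label{lem:rep}
The components of $\bw$ belong to $H^2_\#(\Omega)$, and
\begin{gather}
 \bff=\br L-V\br+B\br,\qquad\text{so that}\quad\|\bff\|\le(\nu+W)\|\br\|,\label{eq:f}\\
 \br(\Lambda)=(1-\Phi)\be-K(\be\Lambda-V\be).\label{eq:rep}
\end{gather}
\end{lem}

\begin{proof}
Since $\Phi=KB$, we have $\bw=K(\bu_NL+(B-V)\bu_N)$. Applying $K^{-1}=A+B-V$ gives $A\bw=\bu_NL-(B-V)\br$, which is \eqref{eq:f}. Applying $K$ to $\bu\Lambda-A\bu=0$ gives $K(\bu\Lambda-V\bu)-(1-\Phi)\bu=0$. Subtracting this from the definition of $\br(\Lambda)$ proves \eqref{eq:rep}.
\end{proof}

We define the computable quantities
\[
 \eta_\kappa^2=\tnorm\br_\kappa^2+\nu\|\br\|_\kappa^2,\qquad \eta^2=\sum_\kappa\eta_\kappa^2,\qquad
 \zeta=\sqrt{2\beta}\,\|\br\|+\frac{\sqrt{2\beta+\tg}}{\tg}\,\|\bff\| .
\]
Once $L$ is known, $\eta_\kappa$ involves $\bu_N$ and $V$ only within distance $r$ of $\kappa$. The operator $B$ never has to be evaluated.

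\subsubsection{Upper bounds}

\begin{thm}\label{thm:upper}
Under \eqref{eq:gap} we have $\tnorm{\be-\br}\le\zeta$, and hence
\[
 \tnorm\br-\zeta\le\tnorm\be\le\tnorm\br+\zeta .
\]
If also $\beta\le\nu$, then
\[
 \tnorm\be\le C_{\rm rel}\,\eta,\qquad C_{\rm rel}=2+\frac{7\sqrt{2\beta+\tg}}{\tg\,r}.
\]
\end{thm}

\begin{proof}
Multiply $\bw$ and $\bff$ by an orthogonal matrix that diagonalizes $L$; this changes no norm. The components then satisfy $f_j=(\mu_j-A)w_j$ with $\mu_j\in[\alpha,\beta]$. Put $F=\|\bff\|/\tg$. Expansion in eigenfunctions, with \eqref{eq:gap} and \eqref{eq:ratio}, gives
\[
 \|P^\perp\bw\|\le F,\qquad \tnorm{P^\perp\bw}\le\sqrt{\beta+\tg}\,F .
\]
Next, $P\bu_N=\bu S$, and the eigenvalues $s_i$ of $S$ lie in $[0,1]$. Therefore
\[
 \|P\be\|^2=\sum_i(1-s_i)^2\le\sum_i(1-s_i^2)=\|P^\perp\be\|^2 .
\]
Since $\be-\br=\bu-\bw$, we have $P^\perp\be=P^\perp\br-P^\perp\bw$, and so
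\[
 \|P(\bu-\bw)\|\le\|P\be\|+\|P\br\|\le\|P^\perp\br\|+F+\|P\br\|\le\sqrt2\|\br\|+F .
\]
The projection $P$ is also orthogonal for $(\cdot,\cdot)_A$ on $\Hper$. Consequently
\[
 \tnorm{\bu-\bw}^2\le\beta\big(\sqrt2\|\br\|+F\big)^2+(\beta+\tg)F^2\le\zeta^2 .
\]
If $\beta\le\nu$, then $W\le\nu$, and \eqref{eq:f} gives
\begin{equation}\label{eq:zeta}
 \zeta\le(\sqrt2+x)\sqrt\nu\,\|\br\|,\qquad x=\frac{2\sqrt\nu\sqrt{2\beta+\tg}}{\tg}\le C_{\rm rel}-2 .
\end{equation}
Thus $\tnorm\be\le\tnorm\br+\zeta\le(1+(\sqrt2+x)^2)^{1/2}\eta\le(2+x)\eta$.
\end{proof}

\subsubsection{Lower bounds}

\begin{thm}\label{thm:lower}
Assume \eqref{eq:gap} and $\beta\le\nu$. Then
\[
 \eta\le C_{\rm eff}\tnorm\be,\qquad C_{\rm eff}=1+10\big(\tm+\sqrt W\big).
\]
Moreover,
\[
 \big|\eta-\tnorm\be\big|\le\frac{70}{r}\|\be\|,\qquad \zeta\le\frac{7C_{\rm rel}}{r}\|\be\| .
\]
\end{thm}

\begin{proof}
Let $\epsilon=|\be|_r+\sqrt W\|\be\|$, so that $W\|\be\|\le\sqrt\nu\,\epsilon$. By \eqref{eq:rep}, \eqref{eq:Phi} and \eqref{eq:W} we have $\|\br(\Lambda)\|\le\nu^{-1/2}\epsilon$. The row $\br$ has the least norm in a convex set containing $\br(\Lambda)$. Hence $\|\br\|^2+\|\br-\br(\Lambda)\|^2\le\|\br(\Lambda)\|^2$. With $T=L-\Lambda$, this gives
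\begin{equation}\label{eq:ls}
 \|\br\|\le\nu^{-1/2}\epsilon,\qquad \|K\bu_NT\|\le\nu^{-1/2}\epsilon .
\end{equation}

We next bound $T$. For $v\in E$,
\[
 \|\Delta v\|\le\|(A-\tfrac W2)v\|+\|(V-\tfrac W2)v\|\le W\|v\| .
\]
So $\|v\|^2=(Kv,K^{-1}v)\le2\nu\|Kv\|\,\|v\|$. The spectral norm of $T$ is at most $\beta-\alpha\le W$. It follows that
\[
 |T|=\|\bu T\|\le2\nu\big(\|K\bu_NT\|+\|K\be T\|\big)\le2\sqrt\nu\,\epsilon+2W\|\be\|\le4\sqrt\nu\,\epsilon .
\]

By \eqref{eq:rep}, $\be-\br=\Phi\be+K(\be\Lambda-V\be-\bu_NT)$. From \eqref{eq:Phi} and \eqref{eq:K} we obtain
\[
 \tnorm{\be-\br}\le\epsilon+\sqrt{2/\nu}\,\big(W\|\be\|+|T|\big)\le(1+5\sqrt2)\epsilon\le9\epsilon .
\]
Since $0\le\eta-\tnorm\br\le\sqrt\nu\|\br\|\le\epsilon$, we conclude that $|\eta-\tnorm\be|\le10\epsilon$. Lemma \ref{lem:broken} gives $\epsilon\le(\tm+\sqrt W)\tnorm\be$, which proves the first claim. By \eqref{eq:Phi} we also have $\epsilon\le2\sqrt\nu\|\be\|\le7\|\be\|/r$. Together with \eqref{eq:zeta} and \eqref{eq:ls}, this proves the other two.
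\end{proof}

For fixed $r,\alpha,\beta,\tg$, the guaranteed bounds $\tnorm\br\pm\zeta$ are therefore both asymptotically exact along every sequence with $\|\be\|=o(\tnorm\be)$. This is the condition under which $\hot$ is of higher order.

\subsubsection{Asymptotically exact bounds}

We now remove that condition and compute the numbers in \eqref{eq:gap}. Define the conforming space
\[
 X=K\VN+\operatorname{span}\{\Phi u_{j,N}-K(Vu_{j,N}):j\in J\}\subset H^2_\#(\Omega).
\]
Its dimension is at most $\dim\VN+n$. Apart from the last $n$ functions, it has a basis in which each function is supported within distance $r$ of one element.

Let $G$ be the projection onto $X$ for $(\cdot,\cdot)_A$. Let $(\wt\lambda_i,x_i)$ be the Ritz pairs of $A$ in $X$, ordered increasingly and $L^2$-orthonormal, with $\wt\lambda_i=\infty$ for $i>\dim X$. Put
\[
 \delta=\sqrt2\,\ta\big(1+\|V\|_\infty^{1/2}+\ta\nu\big),\qquad \underline\lambda_i=\big(\wt\lambda_i^{-1}+\delta^2\big)^{-1}.
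\]

\begin{lem}\label{lem:X}
For $z\in H^2_\#(\Omega)$ and $v\in\Hper$,
\begin{gather}
 \tnorm{z-Gz}\le\sqrt2\,\ta\,\|(1-Q)K^{-1}z\|\le\delta\|Az\|,\label{eq:approx}\\
 \|v-Gv\|\le\delta\,\tnorm{v-Gv}.\label{eq:dual}
\end{gather}
Moreover, $\underline\lambda_i\le\lambda_i\le\wt\lambda_i$ for every $i$.
\end{lem}

\begin{proof}
Let $y=(1-Q)K^{-1}z$, so that $z-Ky\in K\VN$. By \eqref{eq:Q} and \eqref{eq:K},
\[
 (Ky,y)=((1-Q)Ky,y)\le\ta\|\nabla Ky\|\,\|y\|\le\ta\,(Ky,y)^{1/2}\|y\| .
\]
Hence $\tnorm{z-Gz}\le\tnorm{Ky}\le\sqrt2\,\ta\|y\|$. Since $B$ commutes with $\nabla$, \eqref{eq:Q} gives $\|y\|\le\|\Delta z\|+\ta\nu\|\nabla z\|$. From $V\ge1$ we get $\tnorm z\le\|Az\|$, and then $\|\Delta z\|\le\|Az\|+\|Vz\|\le(1+\|V\|_\infty^{1/2})\|Az\|$. This proves \eqref{eq:approx}. If $Az=v-Gv$, then $\|v-Gv\|^2=(v-Gv,z-Gz)_A$, and \eqref{eq:dual} follows.

The inequality $\lambda_i\le\wt\lambda_i$ is the min-max principle. For the other one we argue as in \cite{LO,Liu15}. Choose $v\ne0$ in the span of the first $i$ eigenfunctions such that $Gv$ is orthogonal to all $x_l$ with $l<i$. Then
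\[
 \lambda_i^{-1/2}\tnorm v\le\|v\|\le\wt\lambda_i^{-1/2}\tnorm{Gv}+\delta\tnorm{v-Gv}\le\big(\wt\lambda_i^{-1}+\delta^2\big)^{1/2}\tnorm v .\qedhere
\]
\end{proof}

We now choose
\begin{equation}\label{eq:cert}
 \alpha=\underline\lambda_m,\qquad \beta=\wt\lambda_M,\qquad \tg=\min\{\alpha-\wt\lambda_{m-1},\ \underline\lambda_{M+1}-\beta\},
\end{equation}
omitting the first entry of the minimum if $m=1$. If $\tg>0$, then \eqref{eq:gap} holds both for the exact eigenvalues and for the Ritz values.

Let $\wt\bu$ be an aligned basis of $\wt E=\operatorname{span}\{x_j:j\in J\}$, and let $\sigma\in[0,1]$ be the smallest eigenvalue of $\wt S=\bu_N^T\wt\bu$. Define $\wt\eta_\kappa=\tnorm{\wt\bu-\bu_N}_\kappa$, $\wt\eta=\tnorm{\wt\bu-\bu_N}$ and
\begin{equation}\label{eq:q}
 q=\sqrt2\,\ta\Big(W+\tm\sqrt{\nu+\ta^2\nu^2}\Big)\Big(1+26\beta\,\frac{\delta^2(\beta+\tg)^2}{\sigma^2\tg^2}\Big)^{1/2}.
\end{equation}
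All these quantities are computable.

\begin{thm}\label{thm:exact}
{\rm(i)} If the computed numbers $\tg$ and $\sigma$ are positive, then $\tnorm{\bu-\wt\bu}\le q\tnorm\be$. In particular,
\[
 (1-q)\tnorm\be\le\wt\eta\le(1+q)\tnorm\be,\qquad
 \sum_\kappa\big(\wt\eta_\kappa-\tnorm\be_\kappa\big)^2\le q^2\tnorm\be^2 .
\]
{\rm(ii)} Suppose that $\lambda_M<\lambda_{M+1}$ and, if $m>1$, that $\lambda_{m-1}<\lambda_m$. There are $\varepsilon_0,C>0$, depending only on $V$ and $J$, with the following property. If $\ta/r\le\varepsilon_0$ and $\|\be\|\le1$, then
\[
 \tg>0,\qquad \sigma\ge\tfrac14,\qquad q\le C\,\tm\,\ta/r .
\]
\end{thm}

\begin{proof}
\emph{Step 1: approximation in $X$.} Let $b=\tnorm{\bu-G\bu}$. The components of $\bw_0=K(\bu_N\Lambda+(B-V)\bu_N)$ lie in $X$, although $\Lambda$ is unknown. Also
\[
 K^{-1}(\bu-\bw_0)=\be\Lambda-V\be+B\be .
\]
Split $B\be=B(1-\Phi)\be+B\Phi\be$. By \eqref{eq:Q} and \eqref{eq:Phi},
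\[
 \|(1-Q)B\be\|\le\nu\|(1-\Phi)\be\|+\ta\nu\|\nabla\Phi\be\|\le\sqrt{\nu+\ta^2\nu^2}\,|\be|_r .
\]
Apply \eqref{eq:approx} to $\bu-\bw_0$, and use \eqref{eq:W} and Lemma \ref{lem:broken}. This gives
\begin{equation}\label{eq:b}
 b\le\sqrt2\,\ta\Big(W+\tm\sqrt{\nu+\ta^2\nu^2}\Big)\tnorm\be .
\end{equation}

\emph{Step 2: Ritz vectors outside the cluster.} If $Av=\lambda_jv$, then $\wt\lambda_i(Gv,x_i)=(v,x_i)_A=\lambda_j(v,x_i)$. Hence, as in \cite{SF},
\[
 (\wt\lambda_i-\lambda_j)(Gv,x_i)=\lambda_j(v-Gv,x_i).
\]
Let $\by$ be the $L^2$ projection of $G\bu$ onto $\wt E$. Square the last identity and sum over $i\notin J$ and over an orthonormal basis of eigenfunctions of $E$. The norms do not depend on the choice of orthonormal basis, so \eqref{eq:dual} and \eqref{eq:ratio} give
\[
 \|G\bu-\by\|\le\frac\beta\tg\,\delta b,\qquad \tnorm{G\bu-\by}\le\frac{\beta\sqrt{\beta+\tg}}{\tg}\,\delta b .
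\]
With $s=(1+\beta/\tg)\delta b$, it follows that
\begin{equation}\label{eq:s}
 \|\bu-\by\|\le s,\qquad \tnorm{G\bu-\by}^2\le\beta s^2 .
\end{equation}

\emph{Step 3: alignment.} Write $\by=\wt\bu Y$, and let $Z$ be an orthogonal polar factor of $Y$. Let $z_i$ be orthonormal right singular vectors of $Y$. The singular values are $\|\by z_i\|$, and they differ from $1=\|\bu z_i\|$ by at most $\|(\bu-\by)z_i\|$. Thus $|Y-Z|\le s$ and $\|\bu-\wt\bu Z\|\le2s$. By Bessel's inequality,
\begin{equation}\label{eq:SS}
 |S-\wt SZ|\le2s .
\end{equation}
Since $S$ and $\wt S$ are symmetric and $S+\wt S\ge\sigma I$,
\[
 \tr\big[(I-Z)^T(S-\wt SZ)\big]=\tfrac12\tr\big[(I-Z)^T(S+\wt S)(I-Z)\big]\ge\tfrac\sigma2|I-Z|^2 .
\]
So $|I-Z|\le4s/\sigma$ and $|Y-I|\le5s/\sigma$. Consequently $\tnorm{\by-\wt\bu}^2\le25\beta s^2/\sigma^2$.

The rows $\bu-G\bu$, $G\bu-\by$ and $\by-\wt\bu$ are mutually orthogonal for $(\cdot,\cdot)_A$. Therefore
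\[
 \tnorm{\bu-\wt\bu}^2\le b^2+26\beta s^2/\sigma^2 .
\]
With \eqref{eq:b} this is the first claim of (i). The other claims follow from the triangle inequality.

\emph{Step 4: proof of {\rm(ii)}.} Let $C$ denote constants depending only on $V$ and $J$. Since $1\le\|V\|_\infty\le\nu$, we have $r\le\sqrt{12}$ and, for $\ta\le r$, $\delta\le C\ta/r$. By Lemma \ref{lem:X}, both $\wt\lambda_i^{-1}$ and $\underline\lambda_i^{-1}$ lie within $\delta^2$ of $\lambda_i^{-1}$. For small $\varepsilon_0$, therefore, $\beta\le2\lambda_M$ and $\tg$ is at least half the distance from the cluster to the rest of the spectrum.

By \eqref{eq:approx}, $b\le\delta\beta\sqrt n$, so we may assume $s\le1/8$. From $\|\be\|^2=2\tr(I-S)\le1$ we get $S\ge\frac12I$. The bound \eqref{eq:SS}, whose proof did not use $\sigma>0$, now gives $\sigma\ge1/4$. Inserting these estimates in \eqref{eq:q} yields $q\le C\tm\,\ta/r$.
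\end{proof}

\begin{remark}[Small bases]\label{rem:small}
The proofs use only \eqref{eq:Q} and the fact that the components of $\bu_N$ lie in the range of $Q$. In the definitions of $X$ and $Q$ we may therefore enlarge $\VN$ by the piecewise constants on a Cartesian grid of width $h_0$, and take $\ta=h_0/\pi$. In the situation of (ii), any tolerance $q\le q_0<1$ is then reached for \emph{every} basis with $\|\be\|\le1$. The number of additional functions is $O((\tm/(q_0r))^d)$, however small the error is.
\end{remark}

\subsection{A posteriori estimates of eigenvalues}

Lemma \ref{lem:X} encloses every eigenvalue without any hypothesis. Within a certified cluster the enclosure can be tied to the actual error.

\begin{thm}\label{thm:eig}
If $\tg>0$, $\sigma>0$ and $q<1$, then each difference $\wt\lambda_j-\lambda_j$ is nonnegative and
\[
 \sum_{j\in J}(\wt\lambda_j-\lambda_j)\le q^2\tnorm\be^2\le\Big(\frac{q\,\wt\eta}{1-q}\Big)^2 .
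\]
In particular, the error of a real DG eigenvalue $\lambda_{j,N}$, $j\in J$, satisfies
\[
 \lambda_{j,N}-\wt\lambda_j\ \le\ \lambda_{j,N}-\lambda_j\ \le\ \lambda_{j,N}-\wt\lambda_j+\Big(\frac{q\,\wt\eta}{1-q}\Big)^2 .
\]
\end{thm}

\begin{proof}
Let $\bv=\wt\bu-\bu$. Orthonormality gives $\bu^T\bv+\bv^T\bu=-\bv^T\bv$. Since $\Lambda$ is symmetric and positive,
\[
 \sum_{j\in J}(\wt\lambda_j-\lambda_j)=\tnorm{\wt\bu}^2-\tnorm\bu^2=\tnorm\bv^2+2\tr(\Lambda\,\bu^T\bv)=\tnorm\bv^2-\tr(\Lambda\,\bv^T\bv)\le\tnorm\bv^2 .
\]
It remains to apply Theorem \ref{thm:exact}.
\end{proof}

The eigenvalue bounds of \cite{LS2} are of the size of $\tnorm e^2$. Here the signed error is determined up to a fraction $O(q^2)$ of that quantity, and gaps inside the cluster play no role.

\begin{remark}
The local construction also gives an eigenvalue bound. For $n=1$ we have $(Aw,w)-\lambda\|w\|^2=\tnorm{w-u}^2-\lambda\|w-u\|^2$. By Theorem \ref{thm:upper}, if $w\ne0$, the Rayleigh quotient of $w$ lies within $\beta\zeta^2/\|w\|^2$ of $\lambda$. By Theorem \ref{thm:lower}, $\zeta^2=O(\|e\|^2)$ for fixed $r$.
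\end{remark}

\section{Analytical examples and optimality}\label{sec:examples}

In this section $\theta=1$, $J=\{1\}$, and $(\lambda_N,u_N)$ is the lowest DG eigenpair. We assume the coercivity condition $\gamma_\kappa\ge2\td_\kappa^2$ of \cite{LS1,LS2}. By \cite[Lemma 3.1]{LS1} it implies
\begin{equation}\label{eq:coer}
 a(v,v)-(Vv,v)\ge\tfrac12\sum_\kappa\Big[\|\nabla v\|_\kappa^2+\tfrac{\gamma_\kappa}2\|\jmp v\|^2_{\partial\kappa}\Big]\qquad\forall v\in\VN .
\end{equation}

\subsection{1D example}

We first show that $\td_\kappa^u$ cannot in general be replaced by $\td_\kappa$. For a constant penalty $\gamma$, this replacement turns the first term of \eqref{eq:LS} into $\eta_{\rm LS}$, where
\[
 \eta_{\rm LS}^2=\sum_\kappa\Big[\ta_\kappa\|R\|_\kappa+\tfrac{\tb_\kappa}2\|\jmp{\nabla u_N}\|_{\partial\kappa}+(\tb_\kappa\gamma+\td_\kappa)\|\jmp{u_N}\|_{\partial\kappa}\Big]^2
\]
and $R=\lambda_Nu_N+\Delta u_N-Vu_N$ on each element.

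Divide $\Omega=(0,1)$ into four equal elements. Let $u$ be the normalized positive multiple of $2+\sin2\pi x$, and put $V=20+u''/u\ge1$. As $u>0$, it is the ground state, with $\lambda=20$. Let $\VN(\kappa)$ be spanned by the first $N\ge2$ Neumann eigenfunctions of $-d^2/dx^2$ on $\kappa$, and let $\gamma=N^{1/2}$. The derivatives of these cosines vanish at the nodes, so $\td_\kappa=0$ and $a(v,v)=\tnorm v^2$ on $\VN$.

\begin{prop}
As $N\to\infty$, we have $\tnorm e\to0$, $\|e\|=o(\tnorm e)$ and $\eta_{\rm LS}+\hot=o(\tnorm e)$.
\end{prop}

\begin{proof}
Every $v\in\Hper$ is an $H^1$ limit of functions $v_N\in\VN\cap\Hper$: truncate its cosine series, and remove the small jumps using the first two modes. Hence $\limsup\lambda_N\le\lambda$. Since $\tnorm{u_N}^2=\lambda_N$ and $\gamma\to\infty$, every weak limit point of $u_N$ in $H^1(\cK)$ is continuous, normalized and of energy at most $\lambda$. By alignment it equals $u$. Thus $\tnorm e^2=\lambda+\lambda_N-2(u,u_N)_A\to0$.

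Let $\varphi$ be a weak limit point of $\varphi_N=e/\tnorm e$. It is continuous, and it is orthogonal to $u$ because $(e,u)=\|e\|^2/2$. For $v_N\in\VN\cap\Hper$,
\[
 (\varphi_N,v_N)_A-\lambda(\varphi_N,v_N)=\frac{\lambda-\lambda_N}{\tnorm e}\,(u_N,v_N).
\]
Taking $v_N\to u$ shows that the fraction tends to zero. Taking $v_N\to v$ for arbitrary $v$ then gives $A\varphi=\lambda\varphi$, so $\varphi=0$. By compactness, $\|e\|=o(\tnorm e)$, and hence $\hot=o(\tnorm e)$.

Cosine expansions give $\ta_\kappa\le CN^{-1}$, $\tb_\kappa\le CN^{-1/2}$, and $\|v\|_\infty\le CN^{1/2}\|v\|$ on $\VN$. Let $j_N\le C\gamma^{-1/2}\tnorm e$ be the largest absolute jump of $u_N$. The discrete equation reads $(R,v)=\gamma\sum_{\rm nodes}\jmp{u_N}\jmp v$ for $v\in\VN$, whence $\|QR\|\le C\gamma N^{1/2}j_N$. Also $\|(1-Q)R\|=\|(1-Q)(Vu_N)\|\le C/N$, and the flux jumps vanish. Therefore
\[
 \eta_{\rm LS}\le C\big(\gamma N^{-1/2}j_N+N^{-2}\big)\le C\big(N^{-1/4}\tnorm e+N^{-2}\big).
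\]
Finally, $u'(0)\ne0=u'(1/4)$, so the $l$-th sine coefficient of $u'$ on $(0,1/4)$ is of exact order $1/l$. The function $u_N'$ contains only the modes $l<N$. Hence $\tnorm e\ge cN^{-1/2}$, and $\eta_{\rm LS}\le CN^{-1/4}\tnorm e$.
\end{proof}

By Theorem \ref{thm:lower}, the local estimator $\eta$ is asymptotically exact in this example.

\subsection{Examples in any dimension: the cost of locality}

Call $\VN$ \emph{non-matching} if, whenever $v\in\VN$ has no jump on a nonempty relatively open part of a face, $v$ is constant on both adjacent elements. Piecewise constants are non-matching in every dimension.

For $d\ge2$ there are also arbitrarily rich examples. On a Cartesian mesh, let $\VN(\kappa)$ be spanned by $1$ and finitely many pairs $\cos(\xi\cdot x)$, $\sin(\xi\cdot x)$. Suppose that, for each coordinate $i$, the numbers $|\xi_i|$ are nonzero and pairwise distinct over all wave vectors of all elements. Restriction to a segment of a face parallel to an axis shows that $\VN$ is non-matching. The wave vectors of each element may be taken from a sequence dense in $\mathbb R^d$, so $\ta$ can be made arbitrarily small.

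We consider smooth potentials with $1\le V\le3$ for which $\lambda_N$ is simple. For these, \eqref{eq:gap} holds with $\alpha=1$, $\beta=3$, $\tg=30$. An estimator $\widehat\eta=(\sum_\kappa\widehat\eta_\kappa^2)^{1/2}$ has \emph{range} $r$ if each $\widehat\eta_\kappa\ge0$ is a function of
\begin{itemize}
\item the whole discretization, the pair $(\lambda_N,u_N)$ and the scalar $L$ of Section \ref{sec:eig}, and
\item the restriction of $V$ to the points within distance $r$ of $\kappa$.
\end{itemize}
No continuity or computability is required of this function. The definition covers $\eta_{\rm LS}$, our $\eta$, and estimators that solve local problems exactly on such neighbourhoods.

\begin{thm}\label{thm:barrier}
Let $h\le r\le1/12$, and let $\VN$ be non-matching. Suppose that an estimator of range $r$ satisfies
\[
 c_1\tnorm e\le\widehat\eta\le c_2\tnorm e
\]
for all the potentials above, with $c_1>0$. Then $c_2/c_1\ge c/r$, where $c>0$ is an absolute constant.
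\end{thm}

If $\gamma_\kappa\underline h_\kappa\ge1$, Theorems \ref{thm:upper} and \ref{thm:lower} give $c_2/c_1\le86/r$ for $\eta$ on this class. The order $1/r$ is therefore optimal. Taking $r$ proportional to $h$ shows that no estimator on a fixed number of element layers is equivalent to the error uniformly in both $h$ and the basis.

The proof rests on the observation that orthogonality to a non-matching space does not force a residual to oscillate. For $p$ of mean zero, let $\|p\|_{-1}=\sup\{(p,\psi):\psi\in\Hper,\ \|\nabla\psi\|=1\}$. Let $\mathcal G$ be the space of smooth periodic functions that are $L^2$-orthogonal to $\VN$. They all have mean zero.

\begin{lem}\label{lem:dense}
Let $\VN$ be non-matching, and let $U$ be a connected open subset of the torus that is not contained in one element. Every $p\in C_c^\infty(U)$ of mean zero is a limit, in $\|\cdot\|_{-1}$, of functions in $\mathcal G\cap C_c^\infty(U)$.
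\end{lem}

\begin{proof}
Suppose that $\psi\in\Hper$ annihilates $\mathcal G\cap C_c^\infty(U)$. On $C_c^\infty(U)$, the functional $(\psi,\cdot)$ vanishes on the common kernel of the finitely many functionals given by a basis of $\VN$. So it is a linear combination of them, that is, $\psi=v$ on $U$ for some $v\in\VN$.

Every element meeting $U$ has a face with a relatively open part in $U$, and $v$ has no jump there. Hence $v$ is constant on each such element, and $\psi$ is constant on $U$. Thus $(\psi,p)=0$, and the Hahn--Banach theorem gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
\emph{Step 1: potentials with the same discrete solution.} Let $p\in\mathcal G$ and $V=2+tp$. Then $a(1,v)=2(1,v)$ for all $v\in\VN$. By \eqref{eq:coer}, $2$ is the lowest discrete eigenvalue and is simple at $t=0$. This persists for small $t$, so $(\lambda_N,u_N)=(2,1)$. Moreover, $\|\rho(L)\|^2=(L-2)^2/\nu^2+t^2\|Kp\|^2$, so $L=2$.

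Let $\psi$ be the solution of $-\Delta\psi=p$ with mean zero. First order perturbation theory for a simple eigenvalue \cite[Chapter VII]{Kato} gives $u=1-t\psi+O(t^2)$ in $\Hper$. Hence
\begin{equation}\label{eq:pert}
 \lim_{t\to0}t^{-2}\tnorm e^2=\|\nabla\psi\|^2+2\|\psi\|^2\in\big[\,\|p\|_{-1}^2,\ 2\|p\|_{-1}^2\,\big].
\end{equation}

\emph{Step 2: localization.} Put $\ell=1/\lfloor1/r\rfloor$, so that $r\le\ell\le\min\{2r,1/12\}$. Tile $\Omega$ by $\ell^{-d}$ cubes $D_i$ of side $\ell$, and assign each element to one cube that it meets. Let $D_i'$ be the concentric closed cube of side $5\ell$, and $D_i''$ the concentric open cube of side $6\ell$. Then $D_i'$ contains all points within distance $r$ of the elements assigned to $D_i$.

Below, $C$ denotes absolute constants. Choose $\chi_i\in C_c^\infty(D_i'')$ with $0\le\chi_i\le1$ and $\chi_i=1$ near $D_i'$. Choose $\omega_i\in C_c^\infty(D_i''\setminus D_i')$ with $\int\omega_i=1$ and $|\omega_i|\le C\ell^{-d}$. The operators
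\[
 T_ip=\chi_ip-(\chi_i,p)\,\omega_i
\]
take values in the functions of mean zero and are continuous for $\|\cdot\|_{-1}$. For $p_*=\cos2\pi x_1$, the Poincar\'e inequality on $D_i''$ gives $\|T_ip_*\|_{-1}\le C\ell\|T_ip_*\|\le C\ell^{1+d/2}$. By Lemma \ref{lem:dense} with $U=\Omega$, we can choose $p\in\mathcal G$ so close to $p_*$ that
\[
 \|p\|_{-1}\ge\tfrac12\|p_*\|_{-1},\qquad \sum_i\|T_ip\|_{-1}^2\le C\ell^2 .
\]
The function $T_ip-p$ has mean zero and compact support in the connected open set $U_i=\Omega\setminus D_i'$. By the lemma again, it can be approximated by some $p_i'\in\mathcal G\cap C_c^\infty(U_i)$. For close enough approximations, the functions $p_i=p+p_i'$ satisfy
\[
 p_i\in\mathcal G,\qquad p_i=p\ \text{ on }D_i',\qquad \sum_i\|p_i\|_{-1}^2\le C\ell^2 .
\]

\emph{Step 3: comparison.} Indicate by $[p]$ the quantities that belong to the potential $2+tp$. For small $t$, the finitely many potentials just constructed lie in our class and have the same $\lambda_N$, $u_N$ and $L$. Hence $\widehat\eta_\kappa[p]=\widehat\eta_\kappa[p_i]$ whenever $\kappa$ is assigned to $D_i$. It follows that
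\[
 c_1^2\tnorm{e[p]}^2\le\widehat\eta[p]^2\le\sum_i\widehat\eta[p_i]^2\le c_2^2\sum_i\tnorm{e[p_i]}^2 .
\]
Divide by $t^2$, let $t\to0$ and use \eqref{eq:pert}. We obtain $c_1^2\|p_*\|_{-1}^2\le Cc_2^2\ell^2$, which proves the theorem.
\end{proof}

\begin{remark}[The term $\hot$]
In Step 1, let $t\to0$ and then $p\to p_*$. The ratio $\hot/\tnorm e$ tends to $1/(2\pi^2+1)$. So for every non-matching space, however rich, there are smooth potentials arbitrarily close to a constant for which $\hot\ge\tnorm e/21$. The term is therefore not of higher order uniformly in the potential. Theorem \ref{thm:exact} still applies to these examples.
\end{remark}

\section{Conclusion}\label{sec:concl}

For arbitrary discontinuous bases, the error of an isolated eigenvalue cluster admits computable upper and lower bounds with no neglected terms. With indicators of range $r$, the best ratio of the two bounds that holds uniformly over all bases is of order $1/r$. One additional Ritz problem reduces this ratio to $1+O(\ta/r)$, certifies the gap and encloses the eigenvalues.

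The results are analytical, and no numerical experiments are reported. The convolutions cost more than the indicators of \cite{LS2}, and an implementation would have to control their quadrature error. The proofs use the periodic setting and the boundedness of $V$. General domains, Coulomb singularities and the nonlinear Kohn--Sham problem are not covered.

\end{document}
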